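# Compressibility Barriers to Neighborhood Preservation, without Eigenvalues or Diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much machinery does it take to show that a typical graph cannot be drawn faithfully in low dimension? Snoeck, Bergam and Verma proved that a metric space which keeps neighbors close and non-neighbors far must have doubling dimension $\Omega(\log n)$ for most $n$-vertex graphs, and $\Omega(\log n/\log\log n)$ for most regular graphs of constant degree. Their proof bounds the diameter of the graph, and for regular graphs it rests on Friedman's second eigenvalue theorem. We prove the same bounds, with the same constants, using only the pigeonhole principle, one edge switching, and union bounds. For general graphs we examine the neighbors of a single vertex. For regular graphs we examine the most crowded ball of the embedding, which yields a set of vertices that fails to expand. The proof is self-contained and holds uniformly in the degree.

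## 1. Introduction

A scatter plot of a large dataset invites the reader to treat nearby points as neighbors. Snoeck, Bergam and Verma (2026) showed that, for most neighborhood structures, no low-dimensional picture can justify this reading. We give an elementary proof of their main theorem, the lower bound for general metric spaces.

We use their framework. Let $\mathcal G_n$ be the set of simple graphs on a fixed $n$-element set $V$, and let $\mathcal G_n^{k\text{-reg}}$ be the set of $k$-regular ones.

**Definition 1.** Let $\alpha\in(0,2)$. A map $f$ from $V$ to a metric space $(\mathcal X,\rho)$ *$\alpha$-preserves* $G\in\mathcal G_n$ if, for some $r>0$ and all distinct $u,v\in V$,

1. $\rho(f(u),f(v))<r$ when $u$ and $v$ are adjacent;
2. $\rho(f(u),f(v))\ge\alpha r$ when they are not.

**Definition 2.** The *$\alpha$-preservation dimension* $\dim_\alpha(G)$ is the least doubling dimension of a metric space in which $G$ can be $\alpha$-preserved.

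The original argument places the whole graph in one ball, whose radius is governed by the graph diameter, and covers that ball by cliques. The expensive step is the diameter bound. Ours omits this step and does not even need the graph to be connected. The results are as follows.

- **General graphs.** The neighbors of one vertex already force the $\Omega(\log n/\log(8/\alpha))$ bound. A single union bound proves it with the original constants, for $n\ge16$ in place of $n\ge82$. See Theorem 4(i).
- **Regular graphs.** Every low-dimensional embedding exposes a set that is covered by few cliques and barely expands (Lemma 5). A crude count shows that a typical regular graph has no such set. This gives the original bound, with the exceptional fraction reduced from $O(n^{2-\sqrt k})$ to $n^{1-\sqrt k}$, uniformly in $k$. See Theorem 4(ii).

The separate results of that paper on normed spaces and planted partitions are not treated here.

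## 2. Related Work

The papers below are cited for comparison and credit. None of their theorems is used in our proofs.

### 2.1 Metric Embeddings of Graphs

The statement we prove is due to Snoeck et al. (2026, Theorem 8). So is the use of small balls as cliques, which we reprove in Observation 3. They show that $\dim_\alpha(G)\ge\log P/\log(4\Delta/\alpha)$, where $P$ is the clique cover number and $\Delta$ is the diameter, and then estimate these two quantities for random graphs. We know of no other proof of their theorem.

A Euclidean precursor is the bound of Reiterman, Rödl and Šiňajová (1989) on sphericity in terms of the independence number and the radius. Altschuler and Tikhomirov (2025) prove an $\Omega(\log n)$ bound for random regular graphs of fixed degree in all normed spaces. Their argument uses a diameter estimate and multiscale nets, and does not cover general doubling spaces.

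### 2.2 Random Regular Graphs and Separators

Snoeck et al. obtain their diameter estimate by inserting the theorem of Friedman (2008) into the eigenvalue bound of Chung (1989). Friedman's proof fills a memoir, and later proofs such as that of Bordenave (2020) remain substantial. The theorem concerns a fixed degree, so the constants it supplies may depend on $k$. Bollobás and Fernandez de la Vega (1982) estimate the diameter for fixed degree directly, with probability $1-o(1)$.

Our tools are classical. Taking an extremal ball, doubling it, and cutting at a thin shell is the method of the geometric separator theorems of Smith and Wormald (1998) and Har-Peled (2013). Lemma 5 is a vertex-counting version of it. The switching in Lemma 7 goes back to McKay (1981), and the union bound for expansion to Pinsker (1973) and Bollobás (1988). The count for general graphs adapts the usual first-moment bound on the chromatic number. Our contribution is to show that these tools recover the exact theorem with no estimate of the diameter.

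## 3. Preliminaries

The **doubling dimension** of a metric space is the least integer $d\ge0$ such that every open ball can be covered by at most $2^d$ open balls of half its radius. For $S\subseteq V$, let $N[S]$ consist of $S$ and all neighbors of its vertices, and write $N[v]=N[\{v\}]$. Empty sets and singletons count as cliques.

Given $G$ and $\alpha$, put $d=\dim_\alpha(G)$. Fix an $\alpha$-preserving map $f$ into a space $(\mathcal X,\rho)$ of doubling dimension $d$, rescaled so that $r=1$. For $x\in\mathcal X$ and $R>0$, let
$$U(x,R)=\{v\in V:\rho(f(v),x)<R\}.$$
All longer calculations are given in full in the appendices.

### 3.1 Elementary Observations about Balls

**Observation 3.** *For $x\in\mathcal X$ and $R\ge1$:*

*(a) $N[U(x,R)]\subseteq U(x,R+1)$.*

*(b) $U(x,R)$ is a union of at most $(4R/\alpha)^d$ cliques.*

*In particular, $d\ge1$ unless $G$ is complete.*

*Proof.* Part (a) is the triangle inequality. For (b), halve the radius $h=\lceil\log_2(2R/\alpha)\rceil$ times. This covers the ball by at most $2^{hd}\le(4R/\alpha)^d$ open balls of radius at most $\alpha/2$. Two vertices mapped into the same small ball are at distance less than $\alpha$, so they are adjacent. The last claim follows from (b) with $R$ so large that $U(x,R)=V$. ∎

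## 4. Preservation in General Metric Spaces

### 4.1 Lower Bounds

**Theorem 4** (Snoeck, Bergam and Verma, slightly strengthened).

*(i) For $n\ge16$, all but at most a $2^{-n/5}$ fraction of $G\in\mathcal G_n$ satisfy, for every $\alpha\in(0,2)$,*
$$\dim_\alpha(G)\ge\frac{\log n-2\log2}{2\log(8/\alpha)}.$$

*(ii) There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $4\le k<n$, with $kn$ even. Then all but at most an $n^{1-\sqrt k}$ fraction of $G\in\mathcal G_n^{k\text{-reg}}$ satisfy, for every $\alpha\in(0,2)$,*
$$\dim_\alpha(G)\ge\frac{\log(n/(k+1))}{\log(4D/\alpha)},\qquad\text{where}\quad D=\left\lceil\frac{\log(n-1)}{\log\frac{k}{2\sqrt{k-1}+1/2}}\right\rceil .$$

The original part (ii) allows an exceptional fraction $O(n^{2-\sqrt k})$ for all even $n\ge6$ and $k\ge4$. It follows from the version above, because the finitely many pairs $k<n<n_0$ are absorbed by an absolute constant in the $O(\cdot)$.

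Part (i) is local. The neighbors of a vertex $v$ lie in $U(f(v),1)$, so they split into at most $(4/\alpha)^d$ cliques. We simply count the ways in which this can happen.

In a sparse graph one neighborhood is too small to be useful. For part (ii) we let the embedding select a set for us.

**Lemma 5.** *Let $G\in\mathcal G_n$, $\alpha\in(0,2)$ and $d=\dim_\alpha(G)$. For every integer $\ell\ge1$ there is a nonempty $S\subseteq V$ such that*
$$|N[S]|\le2^{d/\ell}|S|$$
*and $N[S]$ is a union of at most $(8\ell/\alpha)^d$ cliques.*

The two conclusions pull against each other. In a typical regular graph, a set that barely expands must reach a constant fraction of the vertices, and covering those vertices takes many cliques. In a long cycle there is no conflict, since $S$ can be a short arc.

*Proof.* Choose $x\in\mathcal X$ to maximize $|U(x,\ell)|$. The maximum is attained and positive, since these sizes lie in $\{0,\dots,n\}$ and are not all zero. A ball of radius $2\ell$ is covered by $2^d$ balls of radius $\ell$, so
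$$\prod_{R=\ell}^{2\ell-1}\frac{|U(x,R+1)|}{|U(x,R)|}=\frac{|U(x,2\ell)|}{|U(x,\ell)|}\le2^d .$$
Some factor is therefore at most $2^{d/\ell}$. For that $R$, let $S=U(x,R)$. Then $N[S]\subseteq U(x,R+1)\subseteq U(x,2\ell)$ by Observation 3(a), and Observation 3(b) supplies the cliques. ∎

To obtain the exact constant in part (ii), we take $\ell$ of order $D/\log D$. The ball in Lemma 5 then has radius smaller than $D$ by a factor of order $\log D$. For bounded $k$ this saving is unbounded, so it pays for any constant lost in the expansion estimate. That is why a crude union bound can replace a sharp spectral theorem. For large $k$ the same loss is repaid by the cliques being much smaller than $k$. Appendix A gives the two estimates, and Appendix B proves the theorem.

### 4.2 Refinements

Other choices of parameters give slightly more.

**Corollary 6.** *Write $d=\dim_\alpha(G)$.*

*(i) For $n\ge256$, all but at most a $2^{-n/5}$ fraction of $G\in\mathcal G_n$ satisfy $(4/\alpha)^d>n/(4\log_2^2n)$ for every $\alpha\in(0,2)$.*

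*(ii) In the setting of Theorem 4(ii) with $k+1\le n/6$, all but at most an $n^{1-\sqrt k}$ fraction of the graphs satisfy $(24d/\alpha)^d>10^{-6}\,n/(k+1)$ for every $\alpha\in(0,2)$.*

The first bound at least doubles the leading constant of Theorem 4(i). The second replaces the diameter scale $D$ by a multiple of the dimension itself.

## 5. Discussion

The quantity $2\sqrt{k-1}$ makes Theorem 4(ii) look spectral, but the obstruction is only the expansion of small sets. Lemma 5 is deterministic, so it applies to any neighborhood graph with such expansion and with small cliques.

We have not optimized the constants, and the resulting $n_0$ is very large. For fixed $k$ and $\alpha$, our bounds are still of order $\log n/\log\log n$. Whether this is the true order for random regular graphs in general metric spaces is a question that our argument leaves open.

## Appendix A. Useful Supporting Results

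In this appendix $k\ge4$, $k+1\le n/6$, $kn$ is even, and $G=(V,E)$ is uniform in $\mathcal G_n^{k\text{-reg}}$.

**Lemma 7.** *If $F$ is a set of at most $kn/12$ pairs of vertices, then $\mathbb P[F\subseteq E]\le(2k/n)^{|F|}$.*

*Proof.* Fix $uv\in F$. In a $k$-regular graph containing $F$, choose an oriented edge $u'v'$ outside $F$ with $u'\notin N[u]$ and $v'\notin N[v]$. The number of choices is at least
$$kn-2|F|-2k(k+1)\ge kn/2 .$$
Replace $uv$ and $u'v'$ by $uu'$ and $vv'$. The result is a simple $k$-regular graph containing $F\setminus\{uv\}$. Each such graph arises at most $k^2$ times, because the operation is undone by naming one neighbor of $u$ and one of $v$. Hence
$$\mathbb P[F\subseteq E]\le\frac{k^2}{kn/2}\,\mathbb P[F\setminus\{uv\}\subseteq E],$$
and induction on $|F|$ finishes the proof. ∎

**Lemma 8.** *Let $\varepsilon=10^{-6}$. There is an absolute constant $K$ such that, for $n$ larger than an absolute constant, both of the following hold with probability at least $1-n^{1-\sqrt k}$.*

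*(a) Every nonempty $S$ with $|N[S]|\le k|S|/3$ has $|N[S]|>\varepsilon n$.*

*(b) If $k\ge K$, every clique has fewer than $\varepsilon k$ vertices.*

*Proof.* *Bounding expansion.* Suppose $S$ violates (a). Put $T=N[S]$, $s=|S|$ and $t=|T|$, so that $k<t\le\varepsilon n$. At least $m=\lceil ks/2\rceil\ge3t/2$ edges meet $S$. All of them are among the at most $st$ pairs with one end in $S$ and the other in $T$. Since $m\le\varepsilon kn$, Lemma 7 bounds the probability of this, for fixed $S\subseteq T$, by
$$\binom{st}{m}\Big(\frac{2k}{n}\Big)^m\le\Big(\frac{4et}{n}\Big)^m\le\Big(\frac{4et}{n}\Big)^{3t/2}.$$
There are at most $\binom nt2^t\le(2en/t)^t$ choices of $S\subseteq T$. The total probability for a given $t$ is thus at most
$$\Big(\frac{256e^5t}{n}\Big)^{t/2}\le\Big(\frac{t}{4\varepsilon n}\Big)^{t/2}.$$

For large $n$ we have $(t/(4\varepsilon n))^{\sqrt t/2}\le1/n$ whenever $5\le t\le\varepsilon n$. Indeed, if $t\ge\log_2^2n$, the left side is at most $2^{-\sqrt t}\le1/n$. Otherwise the base is $O(\log^2n/n)$ and the exponent is at least $\sqrt5/2>1$. Each $t$ therefore contributes at most $n^{-\sqrt t}\le n^{-\sqrt k}$, and (a) fails with probability at most $\varepsilon n\cdot n^{-\sqrt k}$.

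*Bounding cliques.* Let $j=\lceil\varepsilon k\rceil$. Choose $K$ so that $k\ge K$ implies $j\ge\sqrt k$ and $3^{(j-5)/2}\ge4k^2$. With $z=n/(2k)\ge3$, we get $z^{(j-1)/2}\ge4k^2z^2=n^2$. Since $\binom j2\le k^2/2\le kn/12$, Lemma 7 bounds the probability of a clique on $j$ vertices by
$$n^jz^{-j(j-1)/2}\le n^{-j}\le n^{-\sqrt k}.$$
The two failure probabilities sum to at most $n^{1-\sqrt k}$. ∎

## Appendix B. Omitted Proofs

**Proof of Theorem 4(i).** Fix $v\in V$ and let $q=\lfloor\sqrt n/4\rfloor\ge1$. If the bound fails for some $\alpha$, then $(8/\alpha)^d<\sqrt n/2$. This gives $(4/\alpha)^d\le\sqrt n/4$, also when $d=0$. By Observation 3(b), the neighbors of $v$ can then be partitioned into $q$ cliques. We bound the probability of this event for $G$ uniform in $\mathcal G_n$.

Label the vertices of $V\setminus\{v\}$ by $0,1,\dots,q$, and let $n_i$ be the size of class $i$. The probability that class $0$ is exactly the set of non-neighbors of $v$ and that all other classes are cliques is
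$$2^{-(n-1)}\prod_{i=1}^q2^{-\binom{n_i}2}.$$
Since $z\le e^{z/2}$ for all $z>0$, every integer $j\ge0$ satisfies
$$(2q)^j\,2^{-\binom j2}=\prod_{h=0}^{j-1}\frac{2q}{2^h}\le e^{2q}.\tag{1}$$
The labeling therefore has probability at most $2^{-(n-1)}e^{2q^2}(2q)^{-(n_1+\dots+n_q)}$. Summed over all labelings, the last factor gives $(1+\frac q{2q})^{n-1}=(3/2)^{n-1}$. The total is at most
$$(3/4)^{n-1}e^{2q^2}\le(3/4)^{n-1}e^{n/8}\le\tfrac43(0.85)^n\le(0.87)^n\le2^{-n/5}$$
for $n\ge16$. ∎

**Proof of Theorem 4(ii).** For $k\ge4$, the number $\lambda=k/(2\sqrt{k-1}+1/2)$ exceeds $1$. It also satisfies $\lambda^2\le k/3$, because $4(k-1)\ge3k$. Hence
$$n-1\le\lambda^D\le(k/3)^{D/2},\tag{2}$$
and in particular $D\ge3$. Suppose that the bound fails for $G$ and some $\alpha$. Then
$$(2D)^d\le(4D/\alpha)^d<\frac n{k+1}.\tag{3}$$
This forces $k+1<n$, so $G$ is not complete and $d\ge1$. Now (3) gives $k+1<n/6$. Thus the bound can fail only in the range of Lemma 8, and it suffices to contradict properties (a) and (b) of that lemma.

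Take
$$\ell=\left\lceil\frac{D}{2\log_2(2D)}\right\rceil\le\Big\lceil\frac D4\Big\rceil\le\frac D2 .$$
By (2) and (3), $d\log_2(2D)<\frac D2\log_2(k/3)$, so $2^{d/\ell}\le k/3$. The set $S$ given by Lemma 5 therefore has $|N[S]|>\varepsilon n$, by property (a). On the other hand, $N[S]$ is a union of at most
$$\Big(\frac{8\ell}\alpha\Big)^d=\Big(\frac{2\ell}D\Big)^d\Big(\frac{4D}\alpha\Big)^d<\frac{2\ell}D\cdot\frac n{k+1}$$
cliques. One of these cliques has more than $\frac D{2\ell}\,\varepsilon(k+1)$ vertices.

If $k\ge K$, this contradicts property (b). If $k<K$, then (2) gives $D\ge2\log(n-1)/\log K$. Since $D/(2\ell)\to\infty$ as $D\to\infty$, we have $D/(2\ell)\ge1/\varepsilon$ once $n$ exceeds an absolute constant. The clique then has more than $k+1$ vertices, which is impossible in a $k$-regular graph. ∎

**Proof of Corollary 6.** For (i), repeat the count in the proof of Theorem 4(i) with $q=\lfloor n/(4\log_2^2n)\rfloor\ge1$. Maximizing a quadratic in $j$ bounds the left side of (1) by $2^{(\log_2q+3/2)^2/2}\le2^{(\log_2n)^2/2}$. The $q$-th power of this is at most $2^{n/8}\le e^{n/8}$, so the final estimate is unchanged.

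For (ii), the graph is not complete, so $d\ge1$. Apply Lemma 5 with $\ell=3d$. Since $2^{1/3}\le k/3$, Lemma 8(a) gives $|N[S]|>\varepsilon n$. This set is a union of at most $(24d/\alpha)^d$ cliques, each with at most $k+1$ vertices. ∎
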